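\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage{enumerate,array}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\mz}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}
\title{Symmetric Cayley graphs of valency $7$ on non-abelian\\ simple groups: a simpler proof}
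\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Feng, Yin and Wang proved that if a connected symmetric Cayley graph of valency $7$ on a non-abelian simple group $G$ is not normal, then $G=\A_{n-1}$ lies in an arc-transitive normal subgroup $\A_n$ of the automorphism group, where $n$ is one of fifteen integers. We give a simpler proof of their theorem, which needs no computer calculation and no earlier classification of such graphs. It works throughout with the subgroup generated by the automorphisms of order $7$ that fix a vertex.
\end{abstract}

\section{Introduction}

All groups and graphs below are finite, and graphs are simple and undirected. We write $\Aut(\Gamma)$ for the automorphism group of a graph $\Gamma$, and $\Gamma(v)$ for the neighbourhood of a vertex $v$. A subgroup of $\Aut(\Gamma)$ is \emph{arc-transitive} if it is transitive on the ordered pairs of adjacent vertices, and $\Gamma$ is \emph{symmetric} if such a subgroup exists. A permutation group is \emph{semiregular} if its point stabilizers are trivial, and \emph{regular} if it is also transitive.

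A \emph{Cayley graph} on a group $G$ is a graph $\Gamma$ with vertex set $G$ that is preserved by all right multiplications. We identify $G$ with this regular subgroup of $\Aut(\Gamma)$, and call $\Gamma$ \emph{normal} if $G\unlhd\Aut(\Gamma)$.

Suppose that $G$ is non-abelian simple and that $\Gamma$ is connected, symmetric and not normal. For valency $3$, Xu {\em et al.}~\cite{XFWX} showed that $G=\A_{47}$. For valency $5$, Du {\em et al.}~\cite{DFZ}, building on Fang {\em et al.}~\cite{FMW}, showed that $G=\A_{n-1}$ lies in a normal subgroup $\A_n$ of $\Aut(\Gamma)$. For valency $7$, Pan {\em et al.}~\cite{PYL} dealt with solvable vertex stabilizers, and Li {\em et al.}~\cite{LMZ} obtained a list of candidates for arbitrary stabilizers. Li and Lu~\cite{LL} gave such a list for every prime valency at least $7$ and non-solvable stabilizers. Zhang {\em et al.} then proved the following result.

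\begin{theorem}[{\cite[Theorem~1.2]{ZFYW}}]\label{th:main}
Suppose that $\Gamma$ is a connected symmetric Cayley graph of valency $7$ on a non-abelian simple group $G$, and that $\Gamma$ is not normal. Then $\Aut(\Gamma)$ has an arc-transitive non-abelian simple normal subgroup $T>G$ with $(T,G)=(\A_n,\A_{n-1})$, where $n$ is one of
\begin{gather*}
7,\quad 3\cdot7,\quad 3^2\cdot7,\quad 2^2\cdot3\cdot7,\quad 2^3\cdot3\cdot7,\quad 2^3\cdot3^2\cdot5\cdot7,\quad 2^4\cdot3^2\cdot5\cdot7,\\
2^6\cdot3\cdot7,\quad 2^7\cdot3\cdot7,\quad 2^6\cdot3^2\cdot7,\quad 2^{10}\cdot3^2\cdot7,\quad 2^{24}\cdot3^2\cdot7,\\
2^6\cdot3^4\cdot5^2\cdot7,\quad 2^7\cdot3^4\cdot5^2\cdot7,\quad 2^8\cdot3^4\cdot5^2\cdot7.
\end{gather*}
If $R$ denotes the largest solvable normal subgroup of $\Aut(\Gamma)$, then $\soc(\Aut(\Gamma)/R)=(T\times R)/R$.
\end{theorem}

The proof in \cite{ZFYW} first treats groups with trivial solvable radical, then shows that $R$ centralizes $G$, and finally recovers $T$ from the quotient by $R$. It imports a table of factorizations from eight lemmas of \cite{LMZ} and tests the entries in {\sc Magma}. It also uses \cite{PYL}, where $n=28$ and $n=252$ are excluded by further {\sc Magma} searches.

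The purpose of this paper is to give a simpler proof, independent of all these steps. We define $T$ at the outset, as the subgroup generated by the elements of order $7$ that fix a vertex. Then $T$ is normal by construction, and $G$ embeds in each of its non-trivial quotients. No quotient graph is needed, and $R$ enters only in the last lines of the proof. A transfer argument shows that every odd prime dividing $|T_v|$ divides the index of $G$ in a simple quotient of $T$ (Lemma~\ref{lm:K}). This fact, a fixed-point argument for $3$-subgroups (Lemma~\ref{lm:alt}) and the sign of one permutation (Lemma~\ref{lm:sign}) are the main replacements for the computer searches.

Like the original, the proof depends on the classification of finite simple groups and on the list of vertex stabilizers in \cite{GLH}. One inspection of tables remains, that of the maximal factorizations of Liebeck, Praeger and Saxl~\cite{LPS}. It is a comparison of orders, and we carry it out in Corollary~\ref{co:fact}. We go back to \cite{LPS} also because the derived table in \cite[Proposition~2.6]{ZFYW} omits the factorization $\A_{15}=\A_{13}\A_7$, which comes from the $2$-transitive action of $\A_7$ of degree $15$.

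Several ideas come from earlier papers. Closest to Lemmas~\ref{lm:T} and~\ref{lm:K} is \cite[Theorem~1(2)]{LL}. There the theory of quasiprimitive groups and Gasch\"utz's theorem yield a perfect characteristic subgroup that is simple modulo a solvable radical of order prime to the valency. Proposition~\ref{pr:normal}(3) is also from \cite{LL}, and sifting the tables of \cite{LPS} by primitive prime divisors is a standard method used there. The use of the double cover of $\A_n$ follows \cite{DFZ,PYL,ZFYW}. The first two sentences of the proof of Lemma~\ref{lm:sign} follow \cite{PYL}, and signs of permutations are used for a similar purpose in \cite{DFL}.

\section{Preliminaries}

The symbols $\mz_n$, $D_n$, $F_n$ and $[n]$ stand for a cyclic, a dihedral, a Frobenius and an unspecified group of order $n$. Orders, centralizers and maximal subgroups of individual simple groups are taken from the Atlas~\cite{Atlas}. We use the solvability of $\Out(S)$ for simple groups $S$, and Gr\"un's lemma that the hypercentre of a perfect group is its centre.

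We begin with the vertex stabilizers. Put $\nu=2^{24}\cdot3^4\cdot5^2\cdot7$.

\begin{proposition}[{\cite[Theorem~1.1]{GLH}}]\label{pr:stab}
If $X$ is an arc-transitive group of automorphisms of a connected graph of valency $7$, then a vertex stabilizer $X_v$ is one of the following:
\begin{enumerate}[\rm (1)]
\item $\mz_7$, $D_{14}$, $F_{21}$, $D_{14}\times\mz_2$, $F_{21}\times\mz_3$, or $F_{42}\times\mz_\ell$ with $\ell\mid 6$;
\item $\SL_3(2)$, $\mz_2^3\rtimes\SL_3(2)$, $\mz_2^4\rtimes\SL_3(2)$, $\SL_3(2)\times\Sy_4$, $\mz_2^6\rtimes(\Sy_3\times\SL_3(2))$ or $[2^{20}]\rtimes(\Sy_3\times\SL_3(2))$;
\item $\A_7$ or $\Sy_7$;
\item $\A_7\times\A_6$, $(\A_7\times\A_6)\rtimes\mz_2$ or $\Sy_7\times\Sy_6$.
\end{enumerate}
\end{proposition}

Thus $|X_v|$ divides $\nu$, and the Sylow $3$-subgroups of $X_v$ are elementary abelian. The possible orders of $X_v$ are the fifteen numbers in Theorem~\ref{th:main} together with $14$, $28$, $42$, $126$ and $252$.

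The next facts are known; see \cite{Lorimer} and \cite[Lemma~3.1]{LL}.

\begin{proposition}\label{pr:normal}
Let $\Gamma$ be a connected non-bipartite graph of valency $7$, let $\{u,v\}$ be an edge, and let $X\leq\Aut(\Gamma)$.
\begin{enumerate}[\rm (1)]
\item If $X_u$ is transitive on $\Gamma(u)$ and $X_v$ is transitive on $\Gamma(v)$, then $X$ is arc-transitive.
\item If $X$ is arc-transitive, then each $N\unlhd X$ is semiregular or arc-transitive.
\item If $X$ is arc-transitive, then it has at most one regular non-abelian simple normal subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By connectivity $X$ is edge-transitive. It is vertex-transitive because two vertex orbits would form a bipartition.

(2) If $N$ is not semiregular, then by connectivity some, and hence every, $N_w$ acts non-trivially on $\Gamma(w)$. This action is transitive because $X_w$ is primitive on $\Gamma(w)$. Now apply (1).

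(3) Two such subgroups $N_1$, $N_2$ commute, so we may view them as the right and left multiplications of $N_1$. By (2), $N_1N_2$ is arc-transitive. Its stabilizer of the identity acts by conjugation, so $N_1$ has a conjugacy class of size $7$. This contradicts Burnside's theorem on classes of prime power size.
\end{proof}

\begin{proposition}[{\cite{HL}; \cite[5.1.4 and 5.3.7]{KL}; \cite[Section~2.7]{Wilson}}]\label{pr:known}
\leavevmode
\begin{enumerate}[\rm (1)]
\item The non-abelian simple $\{2,3,5\}$-groups are $\A_5$, $\A_6$ and $\PSU_4(2)$.
\item The Schur multiplier of $\A_n$ has order $6$ for $n=7$ and order $2$ for $n\geq8$. In the double cover of $\A_n$, the preimages of $(1\,2)(3\,4)$ have order $4$.
\item If $n\geq9$ and $\A_n$ embeds in $\GL_d(2)$, then $d\geq n-2$.
\end{enumerate}
\end{proposition}

For a prime power $q$, let $\phi_k$ be the largest divisor of $q^k-1$ that is coprime to $q^i-1$ for all $1\leq i<k$.

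\begin{proposition}\label{pr:ppd}
If $k\geq3$ and $\phi_k\mid\nu$, then $k=3$ and $q\in\{2,4\}$, or $k=4$ and $q\in\{2,3,7\}$, or $k=6$ and $q\in\{2,3,5\}$. In particular, $2^j-1$ divides $\nu$ only for $j\in\{1,2,3,4,6\}$.
\end{proposition}

\begin{proof}
Every prime divisor of $\phi_k$ is congruent to $1$ modulo $k$, and by Zsigmondy's theorem $\phi_k>1$ unless $(k,q)=(6,2)$. So $k\in\{3,4,6\}$. Accordingly, $(q^2+q+1)/(3,q-1)$ divides $7$, or $(q^2+1)/(2,q-1)$ divides $25$, or $(q^2-q+1)/(3,q+1)$ divides $7$.
\end{proof}

We need two statements from \cite{LPS}. The first concerns alternating groups.

\begin{proposition}[{\cite[Theorem~D]{LPS}}]\label{pr:factalt}
If $n\geq11$ and $\A_n$ is the product of two proper subgroups, then one of them, say $X$, satisfies $\A_{n-k}\unlhd X\leq\Sy_{n-k}\times\Sy_k$ for some $1\leq k\leq5$, where $\A_{n-k}$ is the pointwise stabilizer of $k$ points.
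\end{proposition}

The second is read from \cite[Tables~1--6]{LPS}. The tables for classical groups are reproduced in \cite[Appendix~A]{LX}, and the additional factorizations found in \cite{GGS} are not factorizations of simple groups. We set aside the $\{2,3,5,7\}$-groups in
\[
\mathcal S=\{\PSL_3(4),\ \PSU_3(3),\ \PSU_3(5),\ \PSU_4(3),\ \Sp_6(2),\ \Omega_8^+(2),\ \J_2\}.
\]

\begin{proposition}[{\cite[Theorems~A--C]{LPS}}]\label{pr:fact}
Let $L$ be a non-abelian simple group of order divisible by $7$, not isomorphic to an alternating group. Suppose that $L=MM_1$ with $M$ and $M_1$ maximal in $L$. Let $S$ be a non-abelian composition factor of $M$, and put $\mu=|L|/|S|$. If $L\notin\mathcal S$ and $\mu$ has no prime divisor greater than $7$, then $(L,S)$ occurs in the first two columns of Table~\ref{tb:fact} or is one of
\begin{gather*}
(\PSp_6(3),\PSL_2(13)),\quad(\mathrm{He},\Sp_4(4)),\quad(\Sp_8(2),\PSL_2(17)),\quad(\PSU_6(2),\M_{22}),\\
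(\G_2(4),\PSU_3(4)),\quad(\mathrm{HS},\M_{22}),\quad(\M_{24},\M_{23}),\quad(\M_{24},\PSL_2(23)).
\end{gather*}
\end{proposition}

\begin{table}[htb]
\centering
\caption{The infinite families. Here $b$ is a prime divisor of $n$, and a non-simple entry in the second column stands for its non-abelian composition factors.}\label{tb:fact}
\smallskip
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{6.3cm}ll@{}}
\hline
$L$ & $S$ & divisor of $\mu$ & remaining $L$\\
\hline
$\PSL_n(q)$, $n\geq3$ & $\PSL_{n-1}(q)$ & $q^{n-1}\phi_n$ & $\PSL_6(2)$\\
 & $\PSp_n(q)$, $\PSL_{n/b}(q^b)$ ($n$ composite) & $\phi_{n-1}$ & $\PSL_4(4)$\\
\hline
$\PSU_{2n}(q)$, $n\geq2$ & $\PSU_{2n-1}(q)$ & $q^{2n-1}\phi_{2n}$ & $\PSU_6(2)$\\
 & $\PSp_{2n}(q)$, $\PSL_n(q^2)$ & $q^2\phi_{4n-2}$ & $\PSU_4(5)$\\
\hline
$\PSp_{2n}(q)$, $n\geq2$ & $\PSp_{2n-2}(q)$, $\PSL_2(q)$ & $q^{2n-1}\phi_{2n}$ & none\\
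 & $\PSp_{2n/b}(q^b)$ ($n\geq3$) & $q^6\phi_{2n-2}$ & $\Sp_8(2)$\\
 & $\POm^-_{2n}(q)$ ($q$ even or $n=2$) & $q^n(q^n-1)$ & $\Sp_8(2)$; $q^n=64$\\
\quad with $q$ even & $\Omega^+_{2n}(q)$, $\PSL_n(q)$, $\Sp_n(q)$, $\Sp_{2n}(q^{1/2})$ & $\phi_{2n}$ & none\\
 & $\mathrm{Sz}(q)$ ($n=2$) & $q^2-1$ & $\Sp_4(8)$\\
 & $\G_2(q)$ ($n=3$) & $\phi_4$ & none\\
\hline
$\Omega_{2n+1}(q)$, $n\geq3$, $q$ odd & $\POm^\pm_{2n}(q)$, $\PSL_n(q)$; $\G_2(q)$, $\PSp_4(q)$ ($n=3$); $\PSp_6(q)$ ($n=6$); $\mathrm F_4(q)$ ($n=12$) & $q^n$ & $\Omega_7(3)$, $\Omega_9(3)$\\
\hline
$\POm^-_{2n}(q)$, $n\geq4$ & $\Omega_{2n-1}(q)$, $\POm^-_{2n-2}(q)$ & $\phi_{2n}$ & none\\
 & $\PSU_n(q)$ ($n$ odd); $\Omega^-_n(q^2)$ ($q$ even) & $\phi_{2n-2}$ & $\Omega_8^-(2)$\\
\hline
$\POm_8^+(q)$ & $\Omega_7(q)$, $\POm_6^\pm(q)$, $\PSp_4(q)$, $\PSL_2(q)$, $\PSL_2(q^2)$, $\POm_8^-(q^{1/2})$ & $q^3\phi_4$ & $\POm_8^+(3)$\\
\hline
$\POm^+_{2n}(q)$, $n\geq5$ & $\Omega_{2n-1}(q)$ & $q^{n-1}\phi_n$ & $\Omega_{12}^+(2)$\\
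 & $\POm^-_{2n-2}(q)$; $\PSU_n(q)$ ($n$ even) & $\phi_{2\lceil n/2\rceil-1}$ & none\\
 & $\POm^+_{2n-2}(q)$, $\PSL_n(q)$, $\PSp_n(q)$, $\PSL_2(q)$, $\POm_n^+(q^2)$; $\Omega_9(q)$ ($n=8$) & $\phi_{2n-2}$ & none\\
\hline
$\G_2(q)$, $q=3^f$ & $\PSL_3(q)$, $\PSU_3(q)$, ${}^2\G_2(q)$ & $q^3$ & $\G_2(3)$\\
$\mathrm F_4(q)$, $q$ even & $\Sp_8(q)$; ${}^3\mathrm D_4(q)$ & $\phi_{12}$; $\phi_8$ & none\\
\hline
\end{tabular}
\end{table}

\begin{corollary}\label{co:fact}
Let $L$, $S$ and $\mu$ be as in Proposition~\ref{pr:fact}, with $L\in\mathcal S$ allowed. If $\mu\mid\nu$, then one of the following holds.
\begin{enumerate}[\rm (a)]
\item $(L,S)$ is $(\PSL_6(2),\PSL_5(2))$, $(\PSL_4(4),\Sp_4(4))$, $(\Omega^+_{12}(2),\Sp_{10}(2))$, $(\G_2(4),\PSU_3(4))$, or $(\Sp_{2n}(q),\Omega^-_{2n}(q))$ with $q^n=64$.
\item $L\in\mathcal S$, or $(L,S,\mu)=(\PSU_6(2),\PSU_5(2),672)$.
\item $L$ has no element of order $35$, and either $\mu$ is divisible by one of $25$, $27$, $160$, or $(L,S,\mu)$ is $(\Sp_8(2),\Omega_8^-(2),240)$ or $(\M_{24},\M_{23},24)$.
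\end{enumerate}
\end{corollary}

\begin{proof}
Let $L\notin\mathcal S$. The order formulas give the third column of Table~\ref{tb:fact}. Apply Proposition~\ref{pr:ppd} to it, noting that for odd $q$ we have $q^2\mid\nu$ only if $q\in\{3,5,9\}$, $q^3\mid\nu$ only if $q=3$, and $q^5\nmid\nu$. Discard $\PSL_4(2)\cong\A_8$, and discard $\PSL_4(3)$, $\PSU_4(2)$ and $\PSp_4(q)$ with $q\in\{3,4,5,9\}$, whose orders are prime to $7$. This leaves the fourth column. The first two of the eight further pairs are impossible, as $3^8\mid\mu$ and $7^3\mid\mu$ respectively.

Each remaining pair that is not named in (a), (b) or (c) has $27\mid\mu$, except that $25\mid\mu$ for $\PSU_4(5)$ and $\mathrm{HS}$, and $\mu=160\cdot252$ for $(\M_{24},\PSL_2(23))$. It remains to exclude elements of order $35$ outside (a) and (b). The Atlas does so for all the groups but $\PSL_4(4)$, $\PSU_4(5)$, $\Omega_9(3)$ and $\Sp_4(8)$. In $\GL_4(4)$, $\mathrm{GU}_4(5)$ and $\mathrm O_9(3)$, the centralizer of an element of order $7$ has order $63\cdot3$, $126\cdot6$ and $28\cdot48$ respectively. In $\Sp_4(8)$, the centralizer of an element of order $5$ has order $65$.
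\end{proof}

\section{Proof of Theorem~\ref{th:main}}

We fix the following notation for the whole section.

\medskip
\noindent{\bf Assumption:} $\Gamma$ and $G$ are as in Theorem~\ref{th:main}, $A=\Aut(\Gamma)$, and $\{u,v\}$ is an edge. For each vertex $w$, the subgroup generated by the elements of order $7$ in $A_w$ is $Y_w$. The subgroup generated by all the $Y_w$ is $T$, and $H=T_v$.
\medskip

Clearly $T\unlhd A$. Since $G$ has no subgroup of index $2$, the graph $\Gamma$ is not bipartite, so Proposition~\ref{pr:normal} applies.

\begin{lemma}\label{lm:T}
Under the Assumption, the following hold.
\begin{enumerate}[\rm (1)]
\item $T=\langle Y_u,Y_v\rangle$ is arc-transitive, $A/T$ is solvable, and $G<T$.
\item Every proper normal subgroup $N$ of $T$ is semiregular, and $N\cap G=1$. Hence $G$ and $H$ embed in $T/N$, and $T$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $7^2\nmid|A_w|$, the group $Y_w$ contains a Sylow $7$-subgroup of $A_w$, and so is transitive on $\Gamma(w)$. Thus $\langle Y_u,Y_v\rangle$ is arc-transitive. It therefore contains every $Y_w$, and equals $T$.

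Now $A/T\cong A_v/T_v$ has order prime to $7$. So it is solvable, except possibly in case~(4) of Proposition~\ref{pr:stab}. In that case $A_w'=Y_w\times B_w$ with $B_w\cong\A_6$. Being a normal $7'$-subgroup of $A_w$, the group $B_w$ fixes $\Gamma(w)$ pointwise. Hence $B_u$ and $B_v$ are simple normal subgroups of $A_{uv}$. They are distinct, since otherwise the transitive group $\langle Y_u,Y_v\rangle$ would normalize $B_v\leq A_v$. So they commute. As $B_v\leq A_u'=Y_u\times B_u$, we get $B_v\leq Y_u$. Thus $A_v'\leq T$, and again $A/T$ is solvable. It follows that $G\leq T$, and $G\neq T$ because $T_v\neq1$.

(2) If $N$ were arc-transitive, then each $N_w\unlhd T_w$ would contain all Sylow $7$-subgroups of $T_w$, hence $Y_w$, giving $N=T$. So $N$ is semiregular. If $N\cap G\neq1$, then $G\leq N$ and so $G=N$. All $A$-conjugates of $G$ are then regular normal subgroups of $T$. Proposition~\ref{pr:normal}(3) gives $G\unlhd A$, a contradiction.
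\end{proof}

Choose a maximal normal subgroup $K$ of $T$, and put $L=T/K$. Then $L$ is non-abelian simple. We identify $G$ and $H$ with their images in $L$, and put $m=|L:G|$. Since $G$ is regular and $K$ is semiregular,
\begin{equation}\label{eq:basic}
L=GH,\qquad |H|=m|K|,\qquad |K|\text{ divides }|G|.
\end{equation}
In particular, $m$ and $|K|$ divide $\nu$.

\begin{lemma}\label{lm:K}
Under the Assumption, the following hold.
\begin{enumerate}[\rm (1)]
\item $K$ has a normal Sylow $2$-subgroup $Q$, and $K/Q$ is central in $T/Q$.
\item Every odd prime divisor of $|H|$ divides $m$. In particular, $7\mid m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be a chief factor of $T$ within $K$, and let $C=C_T(W)$. Suppose that $W$ is non-abelian. Each simple factor of $W$ has order divisible by $5$ or $7$, so there are at most two of them, and $\Out(W)$ is solvable. As $T$ is perfect, $T/C\cong W$. By Lemma~\ref{lm:T}(2),
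\[
|G|\leq|T/C|=|W|\leq|K|\leq|G|.
\]
Hence $K=W\cong G$ and $T=K\times C$ with $C\cong L$. Both $K$ and $C$ are simple, semiregular and of order at least $|G|$, contrary to Proposition~\ref{pr:normal}(3).

So $W$ is abelian. If $|W|$ is odd, then $T/C$ embeds in $\GL_4(3)$, $\GL_2(5)$ or $\GL_1(7)$. These groups have order prime to $7$, while $T$ is generated by elements of order $7$. Thus $C=T$. A group that centralizes all its chief factors of order divisible by a prime $r$ has a normal $r$-complement. So $K$ has a normal $r$-complement for every odd $r$, and their intersection is the required $Q$. Moreover, $K/Q$ lies in the hypercentre of the perfect group $T/Q$, and so is central.

(2) Put $Z=K/Q$. The subgroup $KG/Q\cong Z\times G$ has index $m$ in $T/Q$, and its abelianization is $Z$. The transfer $T/Q\to Z$ sends each $z\in Z$ to $z^m$, and it is trivial because $T$ is perfect. Hence every odd prime divisor of $|K|$ divides $m$. Now use $|H|=m|K|$.
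\end{proof}

\begin{lemma}\label{lm:alt}
Under the Assumption, $L$ is an alternating group.
\end{lemma}

\begin{proof}
Suppose not. We have $G<L$ since $7\mid m$. Also $H<L$, for otherwise $L=\SL_3(2)$ by Proposition~\ref{pr:stab}, and the proper subgroups of this group are solvable. Choose maximal subgroups $M\geq G$ and $M_1\geq H$ of $L$. Then $L=MM_1$, and $H$ is transitive on the set $\Delta$ of cosets of $M$. The simple group $G$ embeds in a composition factor $S$ of $M$, so $\mu=|L|/|S|$ divides $m$. We go through the cases of Corollary~\ref{co:fact}.

\medskip
\noindent{\bf Case (a).} Here $L$ acts on a vector space $V$ of characteristic $2$ in such a way that $\Delta$ is the set of
\begin{itemize}
\item non-zero vectors, for $\PSL_6(2)$;
\item non-singular points, for $\PSL_4(4)\cong\Omega_6^+(4)$ and $\Omega_{12}^+(2)$;
\item quadratic forms of minus type polarizing to the symplectic form, for $\Sp_{2n}(q)$ and $\G_2(4)<\Sp_6(4)$.
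\end{itemize}
So $|\Delta|$ is $63$, $1008$ or $2016$, a multiple of $9$. As $H$ is transitive, every orbit on $\Delta$ of a Sylow $3$-subgroup $P$ of $H$ has length divisible by $9$.

Since $P$ is elementary abelian, its kernel $P_0$ on an irreducible submodule of $V$ has index at most $3$. We have $V=C_V(P_0)\oplus[V,P_0]$ with $C_V(P_0)\neq0$, and this sum is orthogonal when $V$ carries a form. So $P_0$ fixes a non-zero vector, and in the orthogonal case a non-singular one. In the symplectic case $P_0$ fixes one of the $|V|$ quadratic forms polarizing to the symplectic form. Changing this form on $C_V(P_0)$ if necessary, we get an invariant one of minus type. In all cases $P_0$ fixes a member of $\Delta$, whose $P$-orbit has length at most $3$, a contradiction.

\medskip
\noindent{\bf Case (b).} Here $L$ has a self-centralizing Sylow $7$-subgroup of order $7$, and hence so has $H$. By Proposition~\ref{pr:stab},
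\[
|H|\in\{7,\ 14,\ 21,\ 42,\ 168,\ 1344,\ 2520,\ 5040\},
\]
so $m$ divides $1344$ or $5040$.

Let $L\in\mathcal S$. Since $7\mid m$, the group $G$ is a $\{2,3,5\}$-group, of order $60$, $360$ or $25920$. Dividing the seven orders $|L|$ by these numbers leaves only $m=56$, $m=126$, and $(L,m)=(\PSL_3(4),336)$ or $(\J_2,1680)$. If $m=56$ then $3$ divides $|H|$, and if $m=126$ then $5$ divides $|H|$. Both contradict Lemma~\ref{lm:K}(2). Otherwise $H$ has index $4$ or $15$ in $\PSL_3(4)$, or index $120$ in $\J_2$, and there are no such subgroups.

Let $L=\PSU_6(2)$. Then $\Delta$ is the set of $672$ non-isotropic points, so $H=\mz_2^3\rtimes\SL_3(2)$ acts on $\Delta$ with stabilizers of order $2$. An element $t\in H$ of order $3$ is conjugate to its inverse. For a preimage $\tilde t\in\mathrm{SU}_6(2)$, the scalar $\tilde t^{\,3}$ therefore equals its inverse, and so is $1$. Thus $\tilde t$ is diagonalizable over $\mathbb F_4$, with mutually orthogonal eigenspaces. Hence $t$ fixes a non-isotropic point, a contradiction.

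\medskip
\noindent{\bf Case (c).} Here $H$ does not contain $\A_7\times\A_6$, so $m$ divides $2^{24}\cdot63$ or $5040$. Neither number is divisible by $25$, $27$ or $160$. Recall that $7\mid m$. If $(L,S)=(\Sp_8(2),\Omega_8^-(2))$, then $G$ embeds in $S$ with index $m/240\in\{7,21\}$, whereas proper subgroups of $S$ have index at least $119$. If $(L,S)=(\M_{24},\M_{23})$, then $G$ embeds in $S$ as a proper subgroup of order divisible by $23$, and all such subgroups are solvable.
\end{proof}

\begin{lemma}\label{lm:simple}
Under the Assumption, $K=1$ and $(T,G)=(\A_n,\A_{n-1})$, where $n=|H|$ and $H$ is regular on the $n$ points.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:alt}, $L=\A_n$ with $n\geq7$.

\medskip
\noindent{\bf Claim:} If $10\leq n\leq12$, then $H$ is neither $\A_7$ nor $\Sy_7$.

Otherwise $Y_u\cong Y_v\cong\A_7$, and both groups contain $T_{uv}'\cong\A_6$. A proper subgroup of $\A_7$ has index $7$ or at least $15$. So the images of $Y_u$ and $Y_v$ in $\A_n$ move $7$ points each, at least $6$ of them in common. Then $\langle Y_u,Y_v\rangle$ moves at most $8$ points, contrary to Lemma~\ref{lm:T}(1).

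\medskip
We first identify $G$. If $n\leq10$, then $G$ is a $\{2,3,5\}$-group because $7\mid m$. As $\PSU_4(2)$ has minimal permutation degree $27$, we get $G\cong\A_5$ or $\A_6$. If $n\geq11$, we apply Proposition~\ref{pr:factalt}. By Proposition~\ref{pr:stab}, $\A_{n-k}\unlhd H\leq\Sy_{n-k}\times\Sy_k$ would force $n-k=7$ and $H\cong\A_7$ or $\Sy_7$, against the Claim. So $G=\A_{n-k}$ is the pointwise stabilizer of $k\geq1$ points.

Next, $K$ is central in $T$. If not, then by Gr\"un's lemma some chief factor of $T$ within $K$ is not central. By Lemma~\ref{lm:K}(1) and \eqref{eq:basic}, its order is a power $2^d$ dividing $|G|$. By Lemma~\ref{lm:T}(2), $G$ embeds in $\GL_d(2)$. For $n\leq10$ this is impossible, as $d\leq3$. For $n\geq11$ we have $K=Q$ by Proposition~\ref{pr:known}(2), so $K$ centralizes the chief factor and $\A_n$ embeds in $\GL_d(2)$. Then $d\geq n-2$, whereas $2^{n-2}$ does not divide $|\A_{n-1}|$. Hence $K$ is central, and $|K|$ divides the order of the Schur multiplier of $\A_n$.

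Let $n=7$. Then $m\in\{7,42\}$ and $|H|$ divides $252$. So $H$ has a normal subgroup of order $7$, whose normalizer in $\A_7$ has order $21$. Thus $|H|$ divides $21$ and $m=7$. Lemma~\ref{lm:K}(2) gives $|H|=7$, so $K=1$ and $G=\A_6$.

Let $n=8$, $9$ or $10$. Then $m$ lies in $\{56,336\}$, $\{504,3024\}$ or $\{5040,30240\}$ respectively, and $|H|\in\{m,2m\}$. Proposition~\ref{pr:stab} leaves only $n=10$ and $H=\Sy_7$, against the Claim.

Let $n\geq11$. The image of $G$ in $L$ contains a product of two disjoint transpositions, and this lifts to an involution of $G\leq T$. So $K=1$ by Proposition~\ref{pr:known}(2). Now $T=GH$ and $G\cap H=1$, so $H$ is $k$-transitive and
\begin{equation}\label{eq:sharp}
|H|=n(n-1)\cdots(n-k+1).
\end{equation}
Suppose that $k\geq2$. By Burnside's theorem on $2$-transitive groups, $H$ is almost simple or its Fitting subgroup is elementary abelian of order $n$. By Proposition~\ref{pr:stab}, either $|H|\in\{168,2520,5040\}$, or $(n,|H|/n)$ is $(2^4,168)$, $(2^6,1008)$ or $(2^{20},1008)$. None of these satisfies \eqref{eq:sharp} with $n\geq11$ and $k\geq2$. Hence $k=1$.

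Thus $G$ is a point stabilizer of $T=\A_n$, and its complement $H$ is regular.
\end{proof}

\begin{lemma}\label{lm:sign}
Under the Assumption, $n\notin\{14,28,42,126,252\}$.
\end{lemma}

\begin{proof}
An involution of the regular group $H\leq\A_n$ is a product of $n/2$ transpositions. This excludes $14$, $42$ and $126$.

In the other two cases $n=7\ell^2$ and $H=(\mz_7\rtimes\mz_\ell)\times\mz_\ell$ with $Z(H)\cong\mz_\ell$, where $\ell=2$ or $6$. The arc stabilizer $E=T_{uv}\cong\mz_\ell^2$ contains $Z(T_u)$ and $Z(T_v)$. Their intersection is central in $\langle T_u,T_v\rangle=T$, so $E=Z(T_u)\times Z(T_v)$. Take $g\in T$ interchanging $u$ and $v$. Then $g^2\in E$, so $g$ induces an automorphism $\sigma$ of $E$ of order $2$ which interchanges the two factors. It fixes exactly $\ell$ elements. As a permutation of $E$ it is therefore a product of $(\ell^2-\ell)/2\in\{1,15\}$ transpositions, and so is odd.

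Identify the $n$ points with $\{1,\dots,7\}\times E$, where $E$ acts by right multiplication. Since $eg=ge^\sigma$ for $e\in E$, there are $\pi\in\Sy_7$ and $c_1,\dots,c_7\in E$ such that
\[
g:(i,e)\mapsto(i^\pi,c_ie^\sigma).
\]
The map $(i,e)\mapsto(i,e^\sigma)$ is odd, as it consists of seven copies of $\sigma$. The map $(i,e)\mapsto(i,c_ie)$ is even, as multiplication by $c_i$ has an even number $|E:\langle c_i\rangle|$ of cycles, all of the same length. The map $(i,e)\mapsto(i^\pi,e)$ is even, as it consists of $\ell^2$ copies of $\pi$. So their product $g$ is odd, contrary to $g\in\A_n$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main}.}
By Lemmas~\ref{lm:T} and~\ref{lm:simple}, $T$ is an arc-transitive normal subgroup of $A$, and $(T,G)=(\A_n,\A_{n-1})$ with $n=|T_v|$. Proposition~\ref{pr:stab} and Lemma~\ref{lm:sign} leave the fifteen stated values of $n$. The normal subgroup $C_A(T)$ embeds in the solvable group $A/T$, so $C_A(T)\leq R$. Conversely, $R\cap T=1$ gives $R\leq C_A(T)$. Hence $A/R$ embeds in $\Aut(T)$, with $(T\times R)/R$ corresponding to the inner automorphisms. Therefore $\soc(A/R)=(T\times R)/R$. \qed

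\begin{thebibliography}{99}
\small

\bibitem{Atlas}
J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker, R.A. Wilson, Atlas of Finite Groups, Clarendon Press, Oxford, 1985.

\bibitem{DFL}
J.-L. Du, Y.-Q. Feng, Y.-Q. Liu, Heptavalent symmetric graphs with solvable stabilizers admitting vertex-transitive non-abelian simple groups, arXiv:1710.01166.

\bibitem{DFZ}
J.-L. Du, Y.-Q. Feng, J.-X. Zhou, Pentavalent symmetric graphs admitting vertex-transitive non-abelian simple groups, European J. Combin. 63 (2017) 134--145.

\bibitem{FMW}
X.G. Fang, X.S. Ma, J. Wang, On locally primitive Cayley graphs of finite simple groups, J. Combin. Theory Ser. A 118 (2011) 1039--1051.

\bibitem{GGS}
N. Gill, M. Giudici, P. Spiga, A generalization of Szep's conjecture for almost simple groups, arXiv:2208.08763.

\bibitem{GLH}
S.-T. Guo, Y. Li, X.-H. Hua, $(G,s)$-transitive graphs of valency $7$, Algebra Colloq. 23 (2016) 493--500.

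\bibitem{HL}
B. Huppert, W. Lempken, Simple groups of order divisible by at most four primes, Proc. F. Scorina Gomel State Univ. 16 (2000) 64--75.

\bibitem{KL}
P. Kleidman, M. Liebeck, The Subgroup Structure of the Finite Classical Groups, Cambridge University Press, Cambridge, 1990.

\bibitem{LX}
C.H. Li, B. Xia, Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups, Mem. Amer. Math. Soc. 279 (2022); arXiv:1408.0350.

\bibitem{LL}
J.J. Li, Z.P. Lu, Symmetric graphs of prime valency with a transitive simple group, arXiv:2103.16870.

\bibitem{LMZ}
J.J. Li, J. Ma, W. Zhu, On $7$-valent symmetric Cayley graphs of finite simple groups, J. Algebraic Combin. 56 (2022) 1097--1118.

\bibitem{LPS}
M.W. Liebeck, C.E. Praeger, J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, Mem. Amer. Math. Soc. 86 (1990), no.~432.

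\bibitem{Lorimer}
P. Lorimer, Vertex-transitive graphs: symmetric graphs of prime valency, J. Graph Theory 8 (1984) 55--68.

\bibitem{PYL}
J. Pan, F. Yin, B. Ling, Arc-transitive Cayley graphs on non-abelian simple groups with soluble vertex stabilizers and valency seven, Discrete Math. 342 (2019) 689--696; arXiv:1707.09785.

\bibitem{Wilson}
R.A. Wilson, The Finite Simple Groups, Springer, London, 2009.

\bibitem{XFWX}
S.J. Xu, X.G. Fang, J. Wang, M.Y. Xu, On cubic $s$-arc transitive Cayley graphs of finite simple groups, European J. Combin. 26 (2005) 133--143.

\bibitem{ZFYW}
X. Zhang, Y.-Q. Feng, F.-G. Yin, H. Wang, Symmetric Cayley graphs on non-abelian simple groups of valency $7$, arXiv:2409.19225.

\end{thebibliography}
\end{document}
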